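\documentclass[aps,prd,twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{One field for warm inflation, dark matter and evolving dark energy,\\ with a relic abundance independent of initial conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A model is constructed in which one Born-Infeld scalar field drives warm inflation and later supplies both the cold dark matter and an evolving dark energy. During slow roll it reduces to quartic warm inflation. The later evolution is treated without the slow-roll approximation. In the limit where dissipation freezes out long after inflation, we prove that every solution inflating at large field becomes radiation dominated and leaves the same amount of dust. This abundance is obtained in closed form up to one universal number, which is shown to lie between $2.35$ and $8.92$. The dark matter is therefore adiabatic and needs no tuned initial condition. A small potential term then produces dark energy, including the apparent phantom crossing favored by DESI, with no ghost or gradient instability at any epoch. An explicit parameter set gives $n_s\simeq0.965$, a tensor-to-scalar ratio of $0.008$ and the measured dark matter density.
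\end{abstract}
\maketitle

\section{\label{sec1}Introduction}

An early period of inflation \cite{Guth,Linde} accounts for the flatness and homogeneity of the Universe and for the origin of its structure. In warm inflation \cite{Berera,BereraFang} the inflaton feeds a thermal bath while it rolls, and this bath later becomes the radiation of the hot Big Bang. With a dissipation coefficient linear in the temperature, the quartic potential agrees with the microwave background data \cite{WLI,ACTwarm}. Since the inflaton does not have to decay completely, part of it may still be present today.

Most of the present energy density is dark matter and dark energy \cite{Planck}, and the DESI data favor a dark energy whose state parameter has crossed $-1$ from below \cite{DESI}. One noncanonical field can describe both components \cite{Scherrer,Bertacca,Lim,CMV}. A single fluid with zero sound speed fits the data almost as well as phantom dark energy \cite{KouLewis}, and a field theory for it has been given \cite{Silent}. In these descriptions the amount of dark matter is an integration constant, unless a source is added, such as a Gauss-Bonnet coupling \cite{CM}.

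Several schemes also include inflation, in its cold \cite{Liddle,Bose,DeSantiago} or warm form. The warm schemes of Refs.~\cite{Sa,Luongo} use two scalar fields, and that of Ref.~\cite{LimaRamos} uses a separate matter fluid. Rosa and Ventura \cite{Rosa} and Mishra, Kumar, Das and Sahni \cite{Mishra} showed that an oscillating remnant of the warm inflaton can be the dark matter, but not the dark energy. In Ref.~\cite{Rosa} the remnant is dark radiation during nucleosynthesis and carries isocurvature perturbations. In Ref.~\cite{Mishra} its abundance is computed from a numerical trajectory and the isocurvature question is left open. Zhang \emph{et al.} \cite{Zhang} proposed two models in which one noncanonical warm inflaton plays all three roles. Their dark matter density is again an integration constant and their dark energy is constant. We show below that their late-time solutions have neither a radiation era nor a matter era.

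In this paper we give a single-field model with the correct sequence of eras, a dark matter density fixed by the couplings alone, and an evolving dark energy. To our knowledge no earlier model has these properties together. We use the tachyon form of the Born-Infeld Lagrangian \cite{Sen}, which behaves as dust for steep potentials \cite{Abramo}. It has been applied to warm inflation \cite{Herrera} and to quintessential inflation \cite{Cardenas}. Its known defects are that the dust dominates forever after cold inflation \cite{KofmanLinde} and that the right abundance requires tuned initial data \cite{Shiu}. We remove both by using a dissipation rate which falls as $T^3$ at low temperature. That such a rate switches off and leaves an inflaton remnant was pointed out for a canonical field in Ref.~\cite{Mishra}. Our main new result is that for the Born-Infeld field the remnant is dust with a universal abundance, Eq.~(\ref{main}), which we derive from the full background equations.

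Section \ref{sec2} collects the equations of noncanonical warm inflation and examines the models of Ref.~\cite{Zhang}. Section \ref{sec3} follows the Born-Infeld field from inflation to the dust phase. Section \ref{sec4} adds the dark energy and compares the model with observations. Section \ref{sec5} gives our conclusions and the limits of the analysis.

\section{\label{sec2}Framework of noncanonical warm inflation}

Consider a homogeneous field with Lagrangian density $\mathcal{L}(X,\phi)$, $X=\frac12\dot\phi^2$, in a flat Friedmann-Robertson-Walker Universe. Its pressure is $p_\phi=\mathcal{L}$. Its energy density and rest-frame sound speed are \cite{Garriga}
\begin{equation}
\rho_\phi=2X\mathcal{L}_X-\mathcal{L},\qquad
c_s^2=\frac{\mathcal{L}_X}{\mathcal{L}_X+2X\mathcal{L}_{XX}}.
\end{equation}
The bath has energy density $\rho_r=c_rT^4$ and entropy density $s=\frac43c_rT^3$, with $c_r=\pi^2g_*/30$. We write the dissipation coefficient as $\Gamma=\Upsilon\mathcal{L}_X$, so that $\Upsilon$ is a rate and does not depend on how the field is normalized. The background equations are
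\begin{gather}
\frac{d}{dt}(\mathcal{L}_X\dot\phi)+(3H+\Upsilon)\mathcal{L}_X\dot\phi=\mathcal{L}_\phi,\label{eom}\\
\dot\rho_r+4H\rho_r=\Upsilon\mathcal{L}_X\dot\phi^2,\label{rad}\\
3M_p^2H^2=\rho_\phi+\rho_r.\label{fried}
\end{gather}
The dissipation strength is $Q=\Upsilon/3H$, which is called $r$ in Ref.~\cite{Zhang}.

Both models of Ref.~\cite{Zhang} have a kinetic function of the form $KX+LX^{1/2}$. The post-inflationary density found there is in both cases a perfect square,
\begin{equation}\label{square}
\rho_\phi=\rho_\Lambda+\rho_m+\frac{\rho_m^2}{4\rho_\Lambda},\qquad \rho_m\propto a^{-3}.
\end{equation}
The last term is dropped in that work, but it is fixed by the other two. The first and last terms sum to at least $\rho_m$, so the dust never exceeds one half of $\rho_\phi$. With $\rho_m/\rho_\Lambda=0.32/0.68$ today, the last term exceeds the dust for $(1+z)^3>8.5$, that is, for $z>1.04$. It is about $400$ times the radiation density today and grows faster toward the past, so radiation never dominates on this solution. No choice of $K$ and $L$ avoids this, and a different kinetic term is needed.

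\section{\label{sec3}Warm inflation and dark matter from a Lagrangian density having a Born-Infeld kinetic term}

We take
\begin{equation}\label{L}
\mathcal{L}=-A(\phi)\sqrt{1-2X}-V(\phi),\qquad A=\frac{4}{\lambda\phi^4},
\end{equation}
where $\phi>0$ has the dimension of time and $\lambda>0$ is dimensionless. The dissipation rate is
\begin{equation}\label{Ups}
\Upsilon=\frac{C_TT^3}{T^2+M^2}.
\end{equation}
This is a phenomenological interpolation between the linear law \cite{WLI} for $T\gg M$ and the cubic law \cite{MWI} for $T\ll M$. The potential $V$ is of the order of the present dark energy density. We take it to vanish for $\phi<1\,$s, and in this section we set $V=0$ and keep $g_*$ constant.

With $v=\dot\phi$, $\gamma=(1-v^2)^{-1/2}$ and $\rho_c=A\gamma$, we have
\begin{equation}\label{rhop}
\rho_\phi=\rho_c+V,\qquad p_\phi=-\frac{\rho_c}{\gamma^2}-V,\qquad c_s=\frac1\gamma.
\end{equation}
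On every homogeneous background $\mathcal{L}_X=\rho_c>0$, $0<c_s\le1$ and $\rho_\phi+p_\phi=v^2\rho_c\ge0$. The field thus has no ghost, no gradient instability and no superluminal sound, and it obeys the null energy condition. Equation (\ref{eom}) becomes
\begin{equation}\label{veq}
\gamma^2\dot v+Dv=\frac4\phi-\frac{V_\phi}{\rho_c},\qquad D=3H+\Upsilon,
\end{equation}
and it implies
\begin{equation}\label{rhoc}
\dot\rho_c=-Dv^2\rho_c-V_\phi v.
\end{equation}

We begin with the slow-roll regime. For $v^2\ll1$ the variable $\chi=2/(\sqrt\lambda\,\phi)$ is canonical:
\begin{equation}\label{canon}
\mathcal{L}=\tfrac12\dot\chi^2-\tfrac14\lambda\chi^4+O(v^4A).
\end{equation}
For $T\gg M$ the slow-roll equations are therefore those of the quartic model with $\Upsilon=C_TT$, namely $3H(1+Q)\dot\chi=-\lambda\chi^3$ and $\rho_r=\frac34Q\dot\chi^2$. With $\epsilon=8M_p^2/\chi^2$ they give
\begin{equation}\label{SR}
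Q^3(1+Q)^2=\frac{16C_T^4M_p^6}{9c_r\lambda\chi^6},\qquad v^2=\frac{2\epsilon}{3(1+Q)^2},
\end{equation}
and $d\ln Q/dN=3\epsilon/(3+5Q)$. Slow roll ends at the value $Q_e$ where $\epsilon=1+Q$. The number of $e$-folds after horizon crossing, marked by a star, is
\begin{equation}\label{N}
N=\frac{Q_*(1+Q_*)^{2/3}}{\epsilon_*}\int_{Q_*}^{Q_e}\frac{(1+5Q/3)\,dQ}{Q^2(1+Q)^{2/3}}.
\end{equation}

The rest of this section does not use slow roll. We define the freeze-out temperature $T_f$ by equating the cubic rate to $2H$ in a radiation Universe, and we call this common rate $1/t_f$:
\begin{equation}\label{Tf}
T_f=2\sqrt{\frac{c_r}{3}}\,\frac{M^2}{C_TM_p},\qquad
\frac1{t_f}=2\sqrt{\frac{c_r}{3}}\,\frac{T_f^2}{M_p}.
\end{equation}
We measure $t$ and $\phi$ in units of $t_f$ and set $x=T/T_f$ and $\varrho=\gamma/\phi^4$. Equations (\ref{eom})--(\ref{fried}) become
\begin{gather}
\dot\phi=v,\qquad \dot v=(1-v^2)\Big(\frac4\phi-Dv\Big),\label{s1}\\
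\dot x+Hx=\frac{v^2\Omega_cH^2}{1+\eta^2x^2},\label{s2}\\
H^2=\frac{x^4}{4}+\frac{\mu^2\varrho}{3},\qquad D=3H+\frac{x^3}{1+\eta^2x^2},\label{s3}
\end{gather}
where $\Omega_c=\mu^2\varrho/3H^2=1-\Omega_r$ is the energy fraction of the field. Only two parameters remain,
\begin{equation}\label{etamu}
\eta=\frac{T_f}{M}\propto M,\qquad \mu=\frac{2}{\sqrt\lambda\,M_pt_f}\propto M^4 .
\end{equation}
We study the limit $M\to0$ at fixed $\lambda$, $C_T$ and $g_*$, in which freeze-out occurs long after inflation. In particular we may assume $2\mu\le\eta^2<10^{-4}$. The example of Sec.~\ref{sec4} has $\eta\simeq2\times10^{-3}$ and $\mu\simeq2\times10^{-10}$.

We admit every solution for which, at some time $t_i$,
\begin{equation}\label{init}
\ddot a>0,\qquad \chi\ge M_p,\qquad T>0 .
\end{equation}
The second condition reads $\phi\le\mu$. All the estimates below are uniform over these solutions. Each solution exists for all later times. Indeed, the total density decreases, which bounds $T$ and $\rho_c$ from above and $\phi$ from below. Also $|v|<1$, so $\phi$ and $\gamma=\rho_c/A$ are bounded on finite intervals.

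It is convenient to use $\tau=1/2H$ as a clock and to denote by $\delta$ the ratio of $A$ to the total density. Then
\begin{equation}\label{defs}
\Omega_r=x^4\tau^2,\quad \delta=\frac{4\mu^2\tau^2}{3\phi^4},\quad
v^2\Omega_c\ge\Omega_c-\delta\ge0,
\end{equation}
where the inequality follows from $v^2=1-\delta^2/\Omega_c^2$. The parameter $\epsilon_H=-\dot H/H^2=2\dot\tau$ satisfies
\begin{equation}\label{eps}
\tfrac32(1-\delta)\le\epsilon_H=\tfrac32v^2\Omega_c+2\Omega_r\le2 .
\end{equation}
Hence $0<\dot\tau\le1$, and $\delta>1/3$ at $t_i$. If $v<0$ at $t_i$, Eq.~(\ref{s1}) brings $v$ to zero in a finite time, during which $\phi$ decreases and $\delta$ increases. We then move $t_i$ to that time. Since $\dot v>0$ at $v=0$, we have $v\ge0$ for all $t\ge t_i$. Finally, $\delta\le1$ and $\phi_i\le\mu$ give $\tau_i<\mu$.

We first bound the field from above. Wherever $\delta\ge1/3$ we have $\phi\le\sqrt{2\mu\tau}\le2\tau+\mu/4$. Wherever $\delta<1/3$ we have $d(\phi-2\tau)/dt=v-\epsilon_H<0$. It follows that
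\begin{equation}\label{upper}
\phi\le2\tau+\mu/4\qquad(t\ge t_i).
\end{equation}

For a lower bound we use $\Pi=\phi v$, which obeys
\begin{equation}\label{Pi}
\dot\Pi=v^2+(1-v^2)(4-D\Pi)\ge\min\{1,\,4-D\Pi\}.
\end{equation}
Since $x\le\tau^{-1/2}$, the friction is bounded by
\begin{equation}
D\le D_0(\tau)\equiv\tfrac32\tau^{-1}+\tau^{-3/2}.
\end{equation}
Put $\sigma=\tau-\tau_i$, $h=1/(4\sqrt\sigma)$ and $B(\sigma)=\sigma/(1+h)$. Then
\begin{equation}
B'=\frac{1+3h/2}{(1+h)^2},\qquad 4-D_0(\sigma)B=\frac{5/2}{1+h},
\end{equation}
so that $0<B'\le\min\{1,4-D_0(\sigma)B\}$. Because $D\le D_0(\sigma)$ and $\dot\tau\le1$, Eq.~(\ref{Pi}) gives $\dot\Pi\ge\dot B$ wherever $\Pi\le B$. At $t_i$ we have $\Pi\ge0=B$, and so $\Pi\ge B$ at all later times. We integrate $d\phi^2/dt=2\Pi$ with $dt\ge d\sigma$ and apply Jensen's inequality to the convex function $1/(1+h)$, with weight $\sigma\,d\sigma$. The result is
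\begin{equation}\label{lower}
\phi^2\ge2\int_0^\sigma B\,d\sigma'\ge\phi_-^2(\sigma)\equiv\frac{\sigma^2}{1+\sigma^{-1/2}/3}.
\end{equation}
The bound $\Pi\ge B$ also shows that $\phi\to\infty$, and then $\tau\to\infty$ by Eq.~(\ref{upper}). For $\tau\ge2\mu$ we have $\sigma\ge\tau/2$, and Eq.~(\ref{lower}) gives
\begin{equation}\label{delta}
\phi^4\ge\frac{\min\{\tau^4,\tau^5\}}{35},\qquad
\delta\le\frac{50\mu^2}{\min\{\tau^2,\tau^3\}}.
\end{equation}
By Eq.~(\ref{eps}), inflation therefore ends on every solution.

We next show that radiation takes over. Let $u=1-x\sqrt\tau=1-\Omega_r^{1/4}$, so that $u\le\Omega_c\le4u$. Equation (\ref{s2}) gives
\begin{equation}
\dot u=(1-u)H\Big(1-\frac{\epsilon_H}{2}\Big)-\frac{v^2\Omega_c}{4\tau^{3/2}(1+\eta^2x^2)}.
\end{equation}
By Eq.~(\ref{eps}), $0\le1-\epsilon_H/2\le\Omega_c$. On the interval $\eta^2\le\tau\le10^{-4}$ we also have $\eta^2x^2\le1$ and $H\le1/(16\tau^{3/2})$. With Eq.~(\ref{defs}) this yields
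\begin{equation}
\dot u\le-\frac{\Omega_c-2\delta}{16\tau^{3/2}}\le-\frac{u-2\delta}{16\tau^{3/2}}.
\end{equation}
We compare $u$ with
\begin{equation}\label{ubar}
\bar u(\tau)=\exp\Big[\frac{\tau^{-1/2}-\eta^{-1}}{8}\Big]+\frac{200\mu^2}{\tau^3}.
\end{equation}
Equation (\ref{delta}) and $600\sqrt\tau\le100/16$ show that $0<-\bar u'\le(\bar u-2\delta)/(16\tau^{3/2})$ on this interval. Thus $\dot u\le\bar u'\le\bar u'\dot\tau$ wherever $u\ge\bar u$. Since $\bar u(\eta^2)>1>u$, we conclude that $u\le\bar u$ on the whole interval. The exponential in Eq.~(\ref{ubar}) vanishes faster than any power of $M$. For each fixed $\tau\le10^{-4}$ we therefore have
\begin{equation}\label{rbound}
\varrho=\frac{3\Omega_c}{4\mu^2\tau^2}\le\frac{600}{\tau^5}+o(1)\qquad(M\to0).
\end{equation}
As $\varrho$ never increases, it stays bounded on each compact interval of $\tau>0$. On such an interval $\Omega_c=O(\mu^2)$, so the Universe is radiation dominated, and $\dot\tau\to1$, $x\to\tau^{-1/2}$ and $D\to D_0$ uniformly.

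We can now pass to the limit. Write $v=\tanh\theta$. On compact intervals $\phi$ is bounded above and away from zero, and $\cosh\theta=\varrho\phi^4$ is bounded. The derivatives of $\phi$ and $\theta$ with respect to $\tau$ are then bounded too. Take any sequence of solutions obeying Eq.~(\ref{init}) with $M\to0$. By the Arzel\`a-Ascoli theorem, a subsequence converges on compact intervals to a solution of
\begin{equation}\label{limit}
\phi'=\tanh\theta,\qquad \theta'=\frac4\phi-D_0\tanh\theta,\qquad \tau>0 .
\end{equation}
This system has no free parameter. Equation (\ref{upper}) gives $\phi(0^+)=0$, and $\phi'<1$. Together with Eqs.~(\ref{lower}) and (\ref{rbound}), this shows that the limit obeys
\begin{equation}\label{class}
\phi_-(\tau)\le\phi\le\tau,\qquad\theta\ge0,
\end{equation}
and $\cosh\theta\le600/\tau$ for $\tau\le10^{-4}$.

Only one solution of Eq.~(\ref{limit}) has these properties. To see this, note that $4/\phi_-=O(\tau^{-5/4})$, so $4/\phi\le D_0/4$ on some interval $(0,\tau_0]$. There $\theta\ge1$ implies $\theta'\le-D_0/2$. If $\theta(\tau_1)\ge1$ for some $\tau_1\le\tau_0$, integrating backward gives $\theta\ge\tau^{-1/2}-\tau_1^{-1/2}$, which contradicts $\cosh\theta\le600/\tau$. Hence $\theta<1$ on $(0,\tau_0]$. Now take two such solutions, with differences $\Delta\phi$ and $\Delta\theta$. They obey
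\begin{equation}
\Delta\phi'=k\,\Delta\theta,\qquad \Delta\theta'=-m\,\Delta\phi-kD_0\,\Delta\theta,
\end{equation}
where $m=4/(\phi_1\phi_2)$ and, by the mean value theorem, $k\ge1/\cosh^2(1)>0.4$ on $(0,\tau_0]$. Set $b=\Delta\theta/D_0$, $y=\Delta\phi+b$, $\nu=m/D_0$ and $\kappa=-D_0'/D_0$. Then
\begin{equation}
y'=-\nu y+(\nu+\kappa)b,\qquad b'=y'-kD_0b,
\end{equation}
and therefore, almost everywhere,
\begin{equation}
(|y|+|b|)'\le(2\nu+2\kappa-kD_0)\,|b|.
\end{equation}
Both $\nu$ and $\kappa$ are $O(1/\tau)$, while $kD_0>0.4\,\tau^{-3/2}$. The quantity $|y|+|b|$ is thus nonincreasing near $\tau=0$. It also tends to zero as $\tau\to0$, so it vanishes and the two solutions coincide. Consequently all solutions obeying Eq.~(\ref{init}) converge to one trajectory, uniformly in their initial data.

The dust left by this trajectory can be found because Eq.~(\ref{rhoc}) is linear in the square of the density:
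\begin{equation}
(\varrho^2)'=-2D_0\,(\varrho^2-\phi^{-8}).
\end{equation}
The integrating factor is $\tau^3e^{-4/\sqrt\tau}$, and there is no boundary term at $\tau=0$ by Eq.~(\ref{rbound}). With $x=\tau^{-1/2}$, the constant $\mathcal{C}=\lim_{\tau\to\infty}\varrho/x^3$ is given by
\begin{equation}\label{Cint}
\mathcal{C}^2=\int_0^\infty2(3+2x)\,x^9e^{-4x}\Big(\frac\tau\phi\Big)^8dx .
\end{equation}
Equation (\ref{class}) states that $1\le(\tau/\phi)^8\le(1+x/3)^4$. The two bounding integrals are elementary. In units of $2\cdot9!/4^{10}=0.69214$ they equal $8$ and $114.887$, and so
\begin{equation}\label{Cbound}
2.35<\mathcal{C}<8.92 .
\end{equation}

It remains to check that $\varrho/x^3$ stays frozen at finite $M$ for all later times, including the era in which the dust dominates. Fix a large $\tau_2$, and take $M$ so small that $\varrho/x^3$ is close to $\mathcal{C}$ at $\tau_2$. For $\tau\ge\tau_2$, Eqs.~(\ref{eps}) and (\ref{delta}) give $\epsilon_H\ge1$. Hence $dt\le2\,d\tau$, $d\ln a\le d\tau/\tau$ and $\int\Upsilon\,dt\le4\tau_2^{-1/2}$. Equation (\ref{rhoc}) reads
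\begin{equation}
\frac{d}{dt}\ln(a^3\varrho)=\frac{3H}{\gamma^2}-\Upsilon v^2 .
\end{equation}
Dropping the positive term shows that $\gamma=\varrho\phi^4$ is at least a numerical constant times $\tau_2^{3/2}\tau$. The positive term then has an integral of order $\tau_2^{-5}$. Thus $\gamma\to\infty$, and $a^3\varrho$ converges after changing by a factor $1+O(\tau_2^{-1/2})$.

For the bath, normalize $ax=1$ at $\tau_2$, so that $a\ge1$ and $a^3\varrho$ is of order one. Equation (\ref{s2}) gives $0\le d(ax)/da\le\mu^2\varrho/3H$. By Eq.~(\ref{s3}), $H$ is at least a constant times $\max\{a^{-2},\mu a^{-3/2}\}$. The total change of $ax$ is therefore at most of order
\begin{equation}
\mu^2\int_1^\infty\min\Big\{\frac1a,\frac{1}{\mu a^{3/2}}\Big\}\,da=2\mu^2\Big(1+\ln\frac1\mu\Big).
\end{equation}

We let $M\to0$ and then $\tau_2\to\infty$, and restore units. This proves our main result. \emph{Every solution obeying Eq.~(\ref{init}) passes from inflation to radiation domination, the field becomes dust, and the final ratio of its density to the entropy density is}
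\begin{equation}\label{main}
\frac{\rho_c}{s}=\big[\mathcal{C}+o(1)\big]\,\frac{16\,c_r}{3\lambda}\,\frac{T_f^5}{M_p^4}.
\end{equation}
\emph{Here $\mathcal{C}$ is the pure number of Eqs.~(\ref{Cint}) and (\ref{Cbound}), and the remainder tends to zero as $M\to0$, uniformly in the initial data.}

The physical picture is simple. While $\Upsilon\gg H$, friction keeps the field slow and passes its energy to the bath. When $\Upsilon$ has fallen to a few times $H$, the field reaches the speed limit $v=1$ \cite{SilversteinTong} with $\phi\sim1/H$. Its remaining density, of order $H^4/\lambda$, then redshifts as $a^{-3}$. There is no oscillating stage, and no mass term is required.

\section{\label{sec4}Unified model with a Lagrangian density having an additional potential term}

We now restore $V$, add the baryons and set $a=1$ today. For the parameters given below, $c_s=A/\rho_c\sim10^{-64}$ at $t=1\,$s, and it decreases as $a^3/t^4$ up to the present. The integral of $\Upsilon$ over $t>1\,$s is below $10^{-11}$. Equation (\ref{rhoc}) and $\dot\phi=(1-c_s^2)^{1/2}$ are regular at $c_s=\Upsilon=0$. To this accuracy, and as long as $a^3\rho_c$ remains of its initial order, they reduce to
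\begin{equation}\label{late}
\phi=t,\qquad p_\phi=-V(t),\qquad \dot\rho_c+3H\rho_c=-\dot V .
\end{equation}
These are the equations of Refs.~\cite{Lim,CMV}, where the relation $\dot\phi=1$ is imposed by a Lagrange multiplier. Here the inflaton reaches it dynamically. Integrating, we obtain the evolution law
\begin{equation}\label{law}
\rho_\phi=\frac{\rho_{\rm dm}}{a^3}+\rho_{\rm de},\qquad
\rho_{\rm de}=\frac1{a^3}\int_0^{a^3}V\,d(a'^3),
\end{equation}
with $w_\phi=-V/\rho_\phi$. In contrast with Eq.~(\ref{square}) there is no $a^{-6}$ term. The constant $\rho_{\rm dm}$ is not free: it equals the present entropy density times Eq.~(\ref{main}).

An observer who assumes conserved dark matter identifies $\rho_{\rm de}$ as the dark energy and assigns it the state parameter
\begin{equation}
w_{\rm de}=-V/\rho_{\rm de}.
\end{equation}
A constant $V$ gives $\Lambda$CDM. Suppose instead that $V$ rises from zero to one maximum and then decreases to zero. The function $g=a^3(V-\rho_{\rm de})$ starts at zero and obeys $\dot g=a^3\dot V$, so it is positive during the rise and decreases afterward. It must change sign, because $\rho_{\rm de}$ increases while $g>0$, whereas $V\to0$. Thus $w_{\rm de}$ crosses $-1$ exactly once, from below. The field itself has $w_\phi>-1$ throughout, provided $a^3\rho_c=\rho_{\rm dm}-g$ stays positive.

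Conversely, let a history $\rho_{\rm de}(a)$ with state parameter $w_{\rm de}(a)$ be given, and let $t(a)$ be its Friedmann time. Substitution shows that
\begin{equation}\label{recon}
V(t(a))=-w_{\rm de}\rho_{\rm de},\quad
\rho_c=\frac{\rho_{\rm dm}}{a^3}+(1+w_{\rm de})\rho_{\rm de}
\end{equation}
solves Eq.~(\ref{late}). The model thus realizes any history for which $a^3\rho_c$ stays bounded away from zero and the dark energy is negligible at early times. Cutting $V$ off smoothly near $\phi=1\,$s is harmless, since $V/\rho_c<10^{-28}$ there even for a cosmological constant.

We turn to the observational predictions, beginning with inflation. By Eqs.~(\ref{canon}) and (\ref{SR}), the departures from the canonical model at horizon crossing have relative size $v^2=O(\epsilon)$. At leading order in slow roll the scalar spectrum is therefore that of Ref.~\cite{WLI},
\begin{equation}
\mathcal{P}_R=\frac{A(1+Q)^2}{24\pi^2M_p^4\epsilon}
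\Big[1+2n+\frac{2\sqrt3\pi Q}{\sqrt{3+4\pi Q}}\frac TH\Big]G(Q),
\end{equation}
where $n$ is the inflaton occupation number and $G\simeq1+0.335Q^{1.364}+0.0185Q^{2.315}$. We take thermal occupation, so that $1+2n\simeq2T/H=6Q/C_T$. For $Q_*\ll1$, Eq.~(\ref{SR}) then gives the amplitude, the spectral index and the tensor-to-scalar ratio:
\begin{gather}
\mathcal{P}_R\simeq\frac{C_T^3(1+\pi Q_*)}{72\pi^2c_rQ_*^2},\\
n_s-1\simeq-\epsilon_*\big[2-(\pi+\tfrac{10}{3})Q_*\big],\\
R\simeq\frac{8\epsilon_*C_T}{3Q_*(1+Q_*)^2(1+\pi Q_*)}.
\end{gather}

As an example we choose $g_*=106.75$, $Q_*=0.01$ and $\chi_*=21M_p$. Then $Q_e\simeq0.66$, and Eq.~(\ref{N}) gives $N\simeq57$. The normalization $\mathcal{P}_R=2.1\times10^{-9}$ and Eq.~(\ref{SR}) fix
\begin{equation}
C_T\simeq1.7\times10^{-3},\qquad\lambda\simeq5.1\times10^{-15}.
\end{equation}
At horizon crossing $T\simeq17H\simeq4\times10^{14}\,$GeV and $v^2\simeq0.012$, and
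\begin{equation}
n_s\simeq0.965,\qquad R\simeq0.008 .
\end{equation}
These values agree with $n_s=0.9649\pm0.0042$ \cite{Planck} and $R<0.036$ \cite{BK}. The combination with ACT data prefers $n_s=0.974\pm0.003$. The quartic model fits that combination for other values $Q_*\lesssim1$ \cite{ACTwarm}, and Eq.~(\ref{main}) holds for any $\lambda$ and $C_T$.

The measured dark matter density $\Omega_{\rm dm}h^2=0.120$ corresponds to $\rho_c/s=0.44\,$eV. Neglecting the remainder in Eq.~(\ref{main}) and using Eqs.~(\ref{Tf}) and (\ref{Cbound}), we find
\begin{equation}
\begin{split}
T_f&\simeq(2.1\text{--}2.8)\times10^{9}\,{\rm GeV},\\
M&\simeq(1.1\text{--}1.3)\times10^{12}\,{\rm GeV}.
\end{split}
\end{equation}
The range for $M$ is narrow because the abundance scales as $M^{10}$. These values give the $\eta$ and $\mu$ quoted after Eq.~(\ref{etamu}), and they confirm that $T\gg M$ during inflation. At nucleosynthesis the field is dust and carries about $10^{-6}$ of the total density.

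Equation (\ref{main}) also controls the isocurvature mode $S=\delta\ln(\rho_c/s)$. On superhorizon scales, different regions evolve as separate homogeneous universes with different initial data \cite{Wands}. The abundance does not depend on those data, so $S$ vanishes in our limit. The size of the residual can be estimated, though this estimate is not part of the proof. In the overdamped stage $d\phi^2/dt\simeq8/D$, so differences in $\phi^2$ stay constant while $\phi^2$ grows from about $\mu^2t_f^2$ to about $t_f^2$. Any isocurvature present at the end of inflation is then reduced by a factor of order $\mu^2<10^{-19}$.

We finally consider the late Universe. The field is a fluid with no anisotropic stress, negligible rest-frame sound speed and adiabatic initial conditions. Choose $V$ from Eq.~(\ref{recon}) with $w_{\rm de}=w_0+w_a(1-a)$. The background and linear perturbation equations are then those of the fluid studied by Kou and Lewis \cite{KouLewis}. For Planck, DESI DR2 and DES Y5 data, they found that its best $\chi^2$ lies within about two of that of phantom $w_0w_a$ dark energy.

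We need only verify that $\rho_c$ stays positive. Their fiducial point has $w_0=-0.75$, $w_a=-0.83$, $\Omega_{\rm dm}=0.268$ and $\Omega_{\rm de}=0.68$. In units of the present critical density, Eq.~(\ref{recon}) gives
\begin{equation}
a^3\rho_c=0.268-0.68\,(0.58-0.83a)\,a^{2.25}\big(ae^{1-a}\big)^{2.49}.
\end{equation}
Since $ae^{1-a}\le1$ and $(0.58-0.83a)a^2\le0.042$, we have $a^3\rho_c>0.23$ for all $a\le1$. Continuing $V$ beyond the present as a nonincreasing function preserves this bound. The apparent phantom crossing, at $z\simeq0.43$, is thus produced by the field that drove inflation.

\section{\label{sec5}Conclusions}

We showed that the late-time solutions of the two unified models of Ref.~\cite{Zhang} lack radiation and matter eras, and we replaced them by the Born-Infeld model (\ref{L}) with the dissipation rate (\ref{Ups}). The field first drives quartic warm inflation. When freeze-out is well separated from inflation, every solution obeying Eq.~(\ref{init}) enters a radiation era and approaches one universal trajectory. The relic is adiabatic dust with the abundance (\ref{main}). This removes the early matter domination and the sensitivity to initial data that affect tachyon dark matter. At late times the potential supplies a cosmological constant or an evolving dark energy, including the phantom crossing suggested by DESI.

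The analysis has several limits. Equation (\ref{main}) is asymptotic, and we have not bounded its remainder explicitly at finite $M$. The numerical values come from the closed formulas above, and we have made no new likelihood analysis. The scale $M$ and the potential $V$ are matched to the data, so the smallness and timing of the dark energy are not explained. The rate (\ref{Ups}) has not been derived from a microscopic interaction.

We have also treated $\phi$ as a classical coarse-grained field. After inflation the scale $A^{1/4}$ of its derivative interactions falls below $T$, and the theory is strongly coupled when $c_s$ is very small. Our equations assume that the short-wavelength modes and their thermal noise can be counted as part of the bath. A short-distance completion is needed to test this assumption, and also to continue the dust through the caustics that form in nonlinear collapse \cite{Felder}.

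\begin{thebibliography}{99}

\bibitem{Guth} A. H. Guth, Phys. Rev. D {\bf23}, 347 (1981).
\bibitem{Linde} A. D. Linde, Phys. Lett. B {\bf108}, 389 (1982).
\bibitem{Berera} A. Berera, Phys. Rev. Lett. {\bf75}, 3218 (1995).
\bibitem{BereraFang} A. Berera and L. Z. Fang, Phys. Rev. Lett. {\bf74}, 1912 (1995).
\bibitem{WLI} M. Bastero-Gil, A. Berera, R. O. Ramos, and J. G. Rosa, Phys. Rev. Lett. {\bf117}, 151301 (2016).
\bibitem{ACTwarm} A. Berera, S. Brahma, Z. Qiu, R. O. Ramos, and G. S. Rodrigues, arXiv:2504.02655.
\bibitem{Planck} N. Aghanim \emph{et al.} (Planck Collaboration), Astron. Astrophys. {\bf641}, A6 (2020).
\bibitem{DESI} M. Abdul Karim \emph{et al.} (DESI Collaboration), Phys. Rev. D {\bf112}, 083515 (2025).
\bibitem{Scherrer} R. J. Scherrer, Phys. Rev. Lett. {\bf93}, 011301 (2004).
\bibitem{Bertacca} D. Bertacca, N. Bartolo, A. Diaferio, and S. Matarrese, J. Cosmol. Astropart. Phys. 10 (2008) 023.
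\bibitem{Lim} E. A. Lim, I. Sawicki, and A. Vikman, J. Cosmol. Astropart. Phys. 05 (2010) 012.
\bibitem{CMV} A. H. Chamseddine, V. Mukhanov, and A. Vikman, J. Cosmol. Astropart. Phys. 06 (2014) 017.
\bibitem{KouLewis} R. Kou and A. Lewis, arXiv:2509.16155.
\bibitem{Silent} J. de Cruz P\'erez, D. Jaramillo-Garrido, A. L. Maroto, and P. Mart\'in-Moruno, arXiv:2607.19494.
\bibitem{CM} A. H. Chamseddine and V. Mukhanov, arXiv:2601.05931.
\bibitem{Liddle} A. R. Liddle, C. Pahud, and L. A. Ure\~na-L\'opez, Phys. Rev. D {\bf77}, 121301(R) (2008).
\bibitem{Bose} N. Bose and A. S. Majumdar, Phys. Rev. D {\bf79}, 103517 (2009).
\bibitem{DeSantiago} J. De-Santiago and J. L. Cervantes-Cota, Phys. Rev. D {\bf83}, 063502 (2011).
\bibitem{Sa} P. M. S\'a, Phys. Rev. D {\bf102}, 103519 (2020).
\bibitem{Luongo} O. Luongo, T. Mengoni, and P. M. S\'a, arXiv:2611.07193.
\bibitem{LimaRamos} G. B. F. Lima and R. O. Ramos, Phys. Rev. D {\bf100}, 123529 (2019).
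\bibitem{Rosa} J. G. Rosa and L. B. Ventura, Phys. Rev. Lett. {\bf122}, 161301 (2019).
\bibitem{Mishra} S. S. Mishra, U. Kumar, S. Das, and V. Sahni, arXiv:2606.22147.
\bibitem{Zhang} X.-M. Zhang, K. Li, Y.-F. Guo, P.-C. Chu, H. Liu, and J.-Y. Zhu, arXiv:2111.14138.
\bibitem{Sen} A. Sen, J. High Energy Phys. 07 (2002) 065; G. W. Gibbons, Phys. Lett. B {\bf537}, 1 (2002).
\bibitem{Abramo} L. R. Abramo and F. Finelli, Phys. Lett. B {\bf575}, 165 (2003); E. J. Copeland, M. R. Garousi, M. Sami, and S. Tsujikawa, arXiv:hep-th/0411192.
\bibitem{Herrera} R. Herrera, S. del Campo, and C. Campuzano, J. Cosmol. Astropart. Phys. 10 (2006) 009.
\bibitem{Cardenas} V. H. C\'ardenas, arXiv:gr-qc/0603013.
\bibitem{KofmanLinde} L. Kofman and A. Linde, arXiv:hep-th/0205121.
\bibitem{Shiu} G. Shiu and I. Wasserman, arXiv:hep-th/0205003.
\bibitem{Garriga} J. Garriga and V. F. Mukhanov, Phys. Lett. B {\bf458}, 219 (1999).
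\bibitem{MWI} K. V. Berghaus, P. W. Graham, and D. E. Kaplan, J. Cosmol. Astropart. Phys. 03 (2020) 034.
\bibitem{SilversteinTong} E. Silverstein and D. Tong, Phys. Rev. D {\bf70}, 103505 (2004).
\bibitem{BK} P. A. R. Ade \emph{et al.} (BICEP/Keck Collaboration), Phys. Rev. Lett. {\bf127}, 151301 (2021).
\bibitem{Wands} D. Wands, K. A. Malik, D. H. Lyth, and A. R. Liddle, Phys. Rev. D {\bf62}, 043527 (2000).
\bibitem{Felder} G. Felder, L. Kofman, and A. Starobinsky, J. High Energy Phys. 09 (2002) 026.

\end{thebibliography}
\end{document}
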